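\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\title[Birkhoff spectra without distortion assumptions]{Birkhoff spectra of full-branch interval maps without assumptions on the neutral orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the dimension spectrum of Birkhoff averages for $C^{1+\varepsilon}$ interval maps with finitely many full branches and shrinking cylinders. For every H\"older potential we prove that, away from its flat part, the spectrum is real-analytic, has non-zero derivative and is attained by a unique measure. This removes the hypotheses on the neutral orbits and on the induced map from a theorem of Arima. One assertion of that theorem does not extend: the height of the flat part need not be the dimension of the limit set. Indeed, for every $\varepsilon<1$ we construct a parabolic $C^{1+\varepsilon}$ map whose limit set is $[0,1]$ and whose hyperbolic dimension is arbitrarily small. We also describe the spectrum of vector-valued potentials, for which analyticity, ergodicity and uniqueness can all fail.
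\end{abstract}

\maketitle

\section{Introduction}

The Birkhoff spectrum of a potential assigns to each $\alpha$ the Hausdorff dimension $b(\alpha)$ of the set of points with time average $\alpha$. For uniformly expanding maps and H\"older potentials it is real-analytic, and each level set carries an ergodic measure of full dimension \cite{BS,BSS}. For maps with parabolic fixed points, Johansson, Jordan, \"Oberg and Pollicott \cite{JJOP} expressed $b$ by a conditional variational principle (see also \cite{JT,MY}). Iommi and Jordan \cite{IJ} obtained analyticity for maps of Manneville--Pomeau type. Arima \cite{Ar} proved analyticity, strict monotonicity and uniqueness of the maximizing measure for maps with several parabolic fixed points. He assumes that the induced map is \emph{admissible}, that is, its derivative obeys a power law in the return time and it satisfies the R\'enyi condition. He also assumes that the induced potential is locally H\"older. Here we determine which of these conclusions survive when nothing is assumed about the neutral orbits.

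Let $\cA$ be a finite set with $\#\cA\ge2$, and let $T_i:[0,1]\to[0,1]$, $i\in\cA$. For $w\in\cA^n$ put $T_w:=T_{w_1}\circ\dots\circ T_{w_n}$ and $\Delta_w:=T_w([0,1])$. We assume:
\begin{itemize}
\item[(M1)] For some $\varepsilon>0$, each $T_i$ is a $C^{1+\varepsilon}$ diffeomorphism onto $\Delta_i$. The intervals $\Delta_i$ have disjoint interiors.
\item[(M2)] $\max_{w\in\cA^n}|\Delta_w|\to0$ as $n\to\infty$.
\end{itemize}
The map $f$ with branches $T_i^{-1}$ is called a \emph{full-branch map}. We call it \emph{parabolic} if in addition:
\begin{itemize}
\item[(P)] There is a non-empty set $\cI\subset\cA$ such that for $i\in\cI$ the map $T_i$ has a fixed point $x_i$ with $|T_i'(x_i)|=1$, and $|T_i'(x)|<1$ for all other pairs $(i,x)\in\cA\times[0,1]$.
\end{itemize}
Conditions (M1) and (P) imply (M2), see \cite[Proposition 3.1]{JT}. The maps of \cite{Ar} are parabolic. We do not assume (P) unless we say so.

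Let $\sigma$ be the shift on $\Sigma:=\cA^\N$, let $\pi:\Sigma\to[0,1]$ be the coding map, and let $\Lambda:=\pi(\Sigma)$ be the limit set. The map $\pi$ is injective outside a countable set which carries no invariant measure. We therefore define measures and potentials on $\Sigma$. Let $M$ be the set of invariant Borel probability measures and let $h(\mu)$ be the entropy of $\mu\in M$. Put
\[
\psi(\omega):=-\log|T_{\omega_1}'(\pi\sigma\omega)|,\qquad \lambda(\mu):=\int\psi\,d\mu,\qquad M_0:=\{\mu\in M:\lambda(\mu)=0\}.
\]
We have $0\le h\le\lambda$ on $M$, see Section \ref{sec:prelim}. The \emph{hyperbolic dimension} of $f$ is
\[
\delta:=\sup\{h(\mu)/\lambda(\mu):\mu\in M\setminus M_0\}\in(0,1].
\]

A function $\phi:\Sigma\to\R$ is \emph{H\"older} if there are $C,\beta>0$ such that $\osc_{[w]}\phi\le C|\Delta_w|^\beta$ for every cylinder $[w]$. This covers $\psi$ and every H\"older continuous function on $\Lambda$.

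For parabolic $f$ we also allow the potentials of \cite{Ar}. Let $\cD:=\Sigma\setminus\bigcup_{i\in\cI}[ii]$, let $\rho_n$ be the $n$th return time to $\cD$, and let $\tilde\phi:=\sum_{0\le k<\rho_1}\phi\circ\sigma^k$. A continuous function $\phi$ belongs to $\cR$ if there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:R}
|\tilde\phi(\omega)-\tilde\phi(\omega')|\le C\theta^n
\end{equation}
whenever $n\ge1$ and $\omega,\omega'\in\cD$ return infinitely often and share their first $\rho_n(\omega)+2$ symbols. This is condition (H) of \cite{Ar}. If $f$ is not parabolic, put $\cR:=\{0\}$. Our class of potentials is the vector space
\[
\cH:=\{\text{H\"older functions}\}+\cR .
\]

\begin{example}
Let $f$ be a $C^{1+\varepsilon}$ local diffeomorphism of the circle that is topologically conjugate to $x\mapsto kx$, $k\ge2$. Cutting at a fixed point gives a full-branch map. It may have neutral cycles of any period and any order of tangency, and $|f'|<1$ may hold on an open set.
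\end{example}

\begin{example}
Let $f(x)=x+x^{1+\beta}\bmod 1$, with left inverse branch $T_0$, and let $K:=\{0\}\cup\{T_0^n(1):n\ge0\}$. For $0<\theta\le\beta/(1+\beta)$ the H\"older function $\dist(x,K)^\theta$ is not in $\cR$. Indeed, its induced potential oscillates by an amount of order $\sum_{k\le n}k^{-\theta(1+1/\beta)}$ on the branch with return time $n$. So $\cH$ is larger than $\cR$ even for this map.
\end{example}

For a continuous $\phi:\Sigma\to\R^d$ and $\alpha\in\R^d$ define
\[
\Lambda_\alpha:=\pi\Big\{\omega:\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\phi(\sigma^k\omega)=\alpha\Big\},\qquad b(\alpha):=\dim_H\Lambda_\alpha .
\]
Write $\mu(\phi):=\int\phi\,d\mu$. We use the compact convex sets $A_0\subset A\subset L$ given by
\[
A_0:=\{\mu(\phi):\mu\in M_0\},\quad A:=\{\mu(\phi):h(\mu)=\delta\lambda(\mu)\},\quad L:=\{\mu(\phi):\mu\in M\}.
\]
By Theorem \ref{thm:unique} below, at most one ergodic measure $\mu_\delta\notin M_0$ satisfies $h=\delta\lambda$. The \emph{flat part} $A$ is the convex hull of $A_0$ and $\mu_\delta(\phi)$ if $\mu_\delta$ exists, and it is $A_0$ otherwise. We call $\mu\in M$ a \emph{maximizing measure} at $\alpha$ if $\mu(\phi)=\alpha$ and $h(\mu)=b(\alpha)\lambda(\mu)$. For $d=1$ we write $L=[\alpha_{\min},\alpha_{\max}]$.

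\begin{thm}\label{thm:main}
Let $f$ be a full-branch map and let $\phi\in\cH$.
\begin{itemize}
\item[(1)] At each $\alpha\in(\alpha_{\min},\alpha_{\max})\setminus A$ there is exactly one maximizing measure. It is ergodic and has positive Lyapunov exponent.
\item[(2)] The function $b$ is real-analytic on $(\alpha_{\min},\alpha_{\max})\setminus A$, and it is $C^1$ on $(\alpha_{\min},\alpha_{\max})\setminus A_0$.
\item[(3)] We have $b'>0$ on $(\alpha_{\min},\min A)$ and $b'<0$ on $(\max A,\alpha_{\max})$. Moreover, $b<\delta$ on $L\setminus A$, $b=\delta$ on $A\setminus A_0$, and $\delta\le b\le\dim_H\Lambda$ on $A_0$. If $A_0$ is a single point, then $b=\dim_H\Lambda$ there.
\end{itemize}
\end{thm}

If the induced map is admissible, then $\delta=\dim_H\Lambda$ and $A$ is the interval used in \cite{Ar}, by \cite[Theorem 4.1 and Proposition 4.5]{Ar}. So Theorem \ref{thm:main} contains \cite[Theorem 1.3]{Ar}. The set $A_0$ must be excluded in (2), since $b$ can jump there \cite{IJ}.

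It remains to decide whether $b=\dim_H\Lambda$ on $A$ in general. In \cite[Theorem 2]{JJOP} the equality $\delta=\dim_H\Lambda$ is a hypothesis, and the authors remark that they know no example where it fails. We give such an example, and its smoothness is optimal on the H\"older scale.

\begin{thm}\label{thm:gap}
\begin{itemize}
\item[(1)] Let $f$ be parabolic, and suppose that $\log|T_i'|$ has bounded variation for each $i\in\cI$, for instance that $T_i'$ is Lipschitz. Then $\delta=\dim_H\Lambda$, and hence $b=\dim_H\Lambda$ on $A$.
\item[(2)] For all $\varepsilon,\eta\in(0,1)$ there is a parabolic map with three increasing $C^{1+\varepsilon}$ branches, which are $C^\infty$ except at the parabolic fixed points $0$ and $1$, such that
\[
\Lambda=[0,1]\quad\text{and}\quad\delta\le\eta .
\]
For every continuous function $\phi$ on $[0,1]$ and every $\alpha\notin\{\phi(0),\phi(1)\}$ we have $b(\alpha)\le\eta$.
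\end{itemize}
\end{thm}

For the map in (2) and $\phi(x)=x$ we have $A=[0,1]$, but $b\le\eta$ on $(0,1)$. This map satisfies the conditions (NEI1)--(NEI3) of \cite{Ar}. It is stated in \cite{JJOP}, with reference to \cite{U}, that $\delta=\dim_H\Lambda$ holds for parabolic $C^{1+\varepsilon}$ systems. Part (2) shows that this statement needs a further condition at the parabolic points.

Our last result concerns several potentials at once.

\begin{thm}\label{thm:vector}
Let $f$ be a full-branch map, let $\phi\in\cH^d$ and let $\alpha\in\Int L\setminus A$.
\begin{itemize}
\item[(1)] Maximizing measures at $\alpha$ exist. There is a unique ergodic $\nu_\alpha\notin M_0$ such that they are exactly the measures $\mu$ in the convex hull of $\{\nu_\alpha\}\cup M_0$ with $\mu(\phi)=\alpha$.
\item[(2)] The function $b$ is Lipschitz near $\alpha$. It is $C^1$ near $\alpha$ if $\alpha$ is not in the affine hull of $A_0$.
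\item[(3)] Either $b$ is constant on $[\alpha,\beta]\setminus A_0$ for some $\beta\in A_0$, or $b$ is real-analytic near $\alpha$ and $\nu_\alpha$ is the only maximizing measure at $\alpha$.
\end{itemize}
Moreover, for every parabolic $f$ there are $\phi\in\cH^2$ and an open segment $J\subset\Int L\setminus A$ with the following properties. No maximizing measure at a point of $J$ is ergodic. One endpoint of $J$ lies in $\Int L\setminus A$, and $b$ is not analytic there. If $\#\cI\ge2$, then at each point of $J$ the maximizing measure is not unique and $b$ is not differentiable.
\end{thm}

The difficulty is that a first return map need not have bounded distortion, and in general there is no natural set to return to. We induce instead at the record times of a walk which goes up on expanding blocks and down on the others. This is a symbolic form of hyperbolic times \cite{Al}; see \cite{Cl} for related towers. Any finite family of ergodic measures with positive exponent lifts to one such scheme.

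The resulting thermodynamic statements have close precedents. Li and Rivera-Letelier \cite{LR} treated hyperbolic H\"older potentials using Keller's spaces. For maps with finitely many neutral fixed points of power type, Coronel and Monardes \cite{CM} proved analyticity of the pressure at hyperbolic branchwise H\"older potentials. They also proved that at most one ergodic equilibrium measure has positive entropy at a phase transition. Section \ref{sec:thermo} proves the corresponding facts for all full-branch maps and for the class $\cH$. The passage from pressure to spectrum by the implicit function theorem follows \cite{BS,Ar}. Versions of \cite{Ar} for countably many branches and for parabolic rational maps are given in \cite{Ar2,Ar3}; we do not treat those settings. The mechanism behind Theorem \ref{thm:gap}(2) is transience, which is known to separate Hausdorff and hyperbolic dimension in other settings \cite{AL,BT}.

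Section \ref{sec:prelim} constructs the inducing schemes, and Section \ref{sec:thermo} applies them to equilibrium measures. Theorems \ref{thm:main} and \ref{thm:vector} are proved in Section \ref{sec:multi}, and Theorem \ref{thm:gap} in Section \ref{sec:dim}.

\textbf{Notations.} Birkhoff sums are written $S_ng$, and $|w|$ is the length of a word $w$. Suprema and infima of $|T_w'|$ are over $[0,1]$ unless another set is indicated. We put $\sup\emptyset=-\infty$. The value of the constant $C$ may change from line to line.

\section{Preliminary}\label{sec:prelim}

For continuous $g:\Sigma\to\R$ the pressure is
\[
P(g):=\max_{\mu\in M}\{h(\mu)+\mu(g)\}=\lim_{n\to\infty}\frac1n\log\sum_{w\in\cA^n}\sup_{[w]}e^{S_ng}.
\]
The measures attaining the maximum are the equilibrium measures of $g$. Entropy is affine and upper semicontinuous on $M$, and almost every ergodic component of an equilibrium measure is an equilibrium measure \cite{W}. Every $\mu\in M$ is a limit of ergodic measures whose entropies converge to $h(\mu)$, see \cite[Lemmas 2 and 3]{JJOP}.

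By uniform continuity, $S_ng$ oscillates by $o(n)$ on cylinders of length $n$. In the same way, the chain rule and (M2) give
\begin{equation}\label{eq:temp}
\log|T_w'(x)|=-S_n\psi(\omega)+o(n)=\log|\Delta_w|+o(n),
\end{equation}
uniformly in $w\in\cA^n$, $x\in[0,1]$ and $\omega\in[w]$. Since $\sum_{w\in\cA^n}|\Delta_w|\le1$, we get $P(-\psi)\le0$, that is, $h\le\lambda$ on $M$. In particular $h=0$ on $M_0$. If $M_0$ is empty, the supremum defining $\delta$ is attained. Hence in all cases $P(-\delta\psi)=0$ and $A\ne\emptyset$.

We next recall the theory of the full shift $(W^\N,\hat\sigma)$ over a finite or countable alphabet. A function $G$ on $W^\N$ is \emph{locally H\"older} if, for some $C$ and $\theta<1$, it oscillates by at most $C\theta^n$ on cylinders of length $n$ for all $n\ge1$. We denote its pressure by $\hat P(G)$.

\begin{thm}\label{thm:cms}
Let $G,G_1,\dots,G_k$ be locally H\"older functions on $W^\N$.
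\begin{itemize}
\item[(a)] $\hat P(G)$ is the supremum of $h(\hat\nu)+\hat\nu(G)$ over ergodic measures supported on finite subalphabets. It is finite if and only if $\sum_{w\in W}\sup_{[w]}e^G<\infty$.
\item[(b)] If $\hat P(G)<\infty$, there is a unique invariant Gibbs measure $\hat\mu_G$. That is, the measure of a cylinder of length $n$ is uniformly comparable to $e^{S_nG-n\hat P(G)}$ at any of its points. If $\hat\nu$ is invariant, $G\in L^1(\hat\nu)$ and $h(\hat\nu)+\hat\nu(G)=\hat P(G)$, then $\hat\nu=\hat\mu_G$.
\item[(c)] If $t\mapsto\hat P(G+\sum_jt_jG_j)$ is finite near $0\in\R^k$, then it is real-analytic near $0$. Its first and second derivatives at $0$ in the direction of $G'=\sum_jt_jG_j$ are the mean and the asymptotic variance of $G'$ for $\hat\mu_G$. If this variance is zero, then $G'-\hat\mu_G(G')=U\circ\hat\sigma-U$ for a bounded continuous $U$.
\end{itemize}
\end{thm}

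For (a) see \cite[Theorem 2.1.5 and Proposition 2.1.9]{MU}. For (b) see \cite[Theorem 2.2.4 and Corollary 2.7.5]{MU}, \cite[Theorems 1.1 and 1.2]{BuS} and \cite{Sa}. For (c) see \cite[Theorem 2.6.12, Propositions 2.6.13 and 2.6.14, Lemma 4.8.8]{MU}.

We now define the inducing schemes. Fix $\eta>0$. By \eqref{eq:temp}, every large $m\ge2$ satisfies $\sup|T_u'|\le e^{\eta m}$ for all $u\in\cA^m$. We only consider such $m$. The words $u\in\cA^m$ are called \emph{blocks}. A block is \emph{fast} if $\sup|T_u'|\le e^{-3\eta m}$, and \emph{slow} otherwise. Fast blocks have weight $+1$, slow blocks have weight $-1$, and weights add under concatenation. Let $W=W(\eta,m)$ be the set of concatenations $u_0u_1\cdots u_r$ of blocks, $r\ge0$, such that
\begin{itemize}
\item $u_0$ is fast;
\item $u_1\cdots u_j$ has weight at most $0$ for all $j\le r$, and weight $0$ for $j=r$.
\end{itemize}
Thus a word of $W$ has $j+1$ fast and $j$ slow blocks for some $j\ge0$, and its last block is fast. In a finite concatenation of words of $W$, every suffix made of whole blocks has non-negative weight.

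We evaluate functions on $\Sigma$ at points of $W^\N$ by concatenating. Let $\ell(w_1w_2\cdots):=|w_1|$, so that $\hat\sigma$ acts as $\sigma^\ell$. An ergodic measure $\hat\nu$ on $W^\N$ is a \emph{lift} of $\nu\in M$ if $\hat\nu(\ell)<\infty$ and
\begin{equation}\label{eq:lift}
h(\hat\nu)=\hat\nu(\ell)h(\nu),\qquad\hat\nu(S_\ell g)=\hat\nu(\ell)\nu(g)\quad\text{for all continuous }g.
\end{equation}

\begin{lemma}\label{lem:lift}
Every ergodic $\hat\nu$ with $\hat\nu(\ell)<\infty$ is a lift of some $\nu\in M$. An ergodic $\nu\in M$ has a lift if
\begin{equation}\label{eq:half}
\sum_{u\text{ fast}}\nu([u])>1/2 .
\end{equation}
If $\nu$ is ergodic and $\lambda(\nu)>3\eta$, then \eqref{eq:half} holds for all large $m$.
\end{lemma}

\begin{proof}
We pass to natural extensions. In a sequence of blocks $(u_k)_{k\in\Z}$, call $k$ a \emph{record} if $u_j\cdots u_k$ has positive weight for every $j\le k$. In a two-sided concatenation of words of $W$, the records are exactly the positions of the initial blocks. Conversely, let $k<k'$ be consecutive records. Then $k'$ is the first index for which $u_{k+1}\cdots u_{k'}$ has positive weight. Since the steps are $\pm1$, we get $u_k\cdots u_{k'-1}\in W$.

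So $W^\Z$ is identified with the set $Y$ of sequences that have a record at $0$ and infinitely many records on both sides. Under this identification $\hat\sigma$ is the first return map of $\sigma^m$ to $Y$, with return time $\ell/m$. An ergodic $\hat\nu$ with $\hat\nu(\ell)<\infty$ is therefore the normalized restriction to $Y$ of a $\sigma^m$-ergodic probability $\nu'$. The formulas of Kac and Abramov give \eqref{eq:lift} for $\nu:=\frac1m\sum_{j<m}\sigma^j_*\nu'$.

Suppose that $\nu$ is ergodic and satisfies \eqref{eq:half}. Then $\nu=\frac1m\sum_{j<m}\sigma^j_*\nu'$ for a $\sigma^m$-ergodic component $\nu'$ with positive mean weight. By the ergodic theorem, $\nu'$-almost every sequence has infinitely many records on both sides. Hence $\nu'(Y)>0$, and the normalized restriction is a lift. The last assertion follows from the ergodic theorem and \eqref{eq:temp}.
\end{proof}

\begin{lemma}\label{lem:holder}
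For each $g\in\cH$ there is a bounded continuous function $U$ on $W^\N$ such that $\hat g:=S_\ell g+U\circ\hat\sigma-U$ is locally H\"older.
\end{lemma}

\begin{proof}
By linearity we may treat the two summands of $\cH$ separately. Let $v=w_1\cdots w_n$ with $w_j\in W$ and $n\ge1$.

Suppose that $g$ is H\"older. In a suffix of $v$ made of whole blocks, at least half of the blocks are fast. Hence every suffix $v'$ of $v$ satisfies $|\Delta_{v'}|\le Ce^{-\eta|v'|}$. The oscillation of $S_{|w_1|}g$ on $[v]$ is then at most $C\sum_{k\ge n}e^{-\eta\beta k}$, and we take $U=0$.

Suppose that $f$ is parabolic and $g\in\cR$. The blocks $i^m$, $i\in\cI$, are slow. So a sequence which begins with a fast block first enters $\cD$ at a time $\tau\in[0,m-2]$. Put $U:=S_\tau g$. Then
\[
\hat g(\omega)=\sum_{0\le k<\ell(\omega),\ \sigma^k\omega\in\cD}\tilde g(\sigma^k\omega).
\]
Let $k_1<\dots<k_r$ be the times in $[0,|v|-2]$ at which the points of $[v]$ visit $\cD$. By \eqref{eq:R}, for $j<r$ the function $\tilde g\circ\sigma^{k_j}$ oscillates by at most $C\theta^{r-j}$ on the cylinder $[w_1\cdots w_n]$ of $W^\N$.

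Each of $w_2,\dots,w_n$ contains one of the times $k_j$. So for $n\ge2$ the oscillation of $\hat g$ is at most $C\sum_{l\ge n-1}\theta^l$. For $n=1$ we have $k_r\ge|v|-m$, because the last block is fast. Hence $\hat g$ differs from $\sum_{j<r}\tilde g\circ\sigma^{k_j}$ by at most $2m\sup|g|$, and its oscillation is uniformly bounded.
\end{proof}

Note that $|\hat g|\le C\ell$, and that $\hat\nu(\hat g)=\hat\nu(\ell)\nu(g)$ whenever $\hat\nu$ is a lift of $\nu$. When finitely many potentials are given, we fix $\hat g$ for each and use the corresponding linear combinations.

\section{Thermodynamic formalism}\label{sec:thermo}

We call a potential $g$ \emph{trivial} if $\mu(g)$ is the same for all $\mu\in M$. The set $M\setminus M_0$ is open and dense in $M$, and ergodic measures are dense. So it is enough to test triviality on ergodic measures outside $M_0$.

\begin{lemma}\label{lem:zero}
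Let $g\in\cH$ and $G:=\hat g-P(g)\ell$. If an equilibrium measure of $g$ has a lift $\hat\nu$, then $\hat P(G)=0$ and $\hat\nu=\hat\mu_G$.
\end{lemma}

\begin{proof}
If $\hat\mu$ is a lift of $\mu$, then
\[
h(\hat\mu)+\hat\mu(G)=\hat\mu(\ell)\big(h(\mu)+\mu(g)-P(g)\big)\le0.
\]
Lemma \ref{lem:lift} and Theorem \ref{thm:cms}(a) give $\hat P(G)\le0$. The measure $\hat\nu$ integrates $G$ and gives equality above. So $\hat P(G)=0$ by the variational principle \cite[Theorem 2.1.8]{MU}, and Theorem \ref{thm:cms}(b) applies.
\end{proof}

The next theorem needs no pressure gap, so it also holds at phase transitions.

\begin{thm}\label{thm:unique}
Each $g\in\cH$ has at most one ergodic equilibrium measure outside $M_0$. If $g,g'\in\cH$ have such a measure in common, then $g-g'$ is trivial.
\end{thm}

\begin{proof}
By Lemma \ref{lem:lift}, any two ergodic measures outside $M_0$ have lifts to a common scheme $W(\eta,m)$. If both are equilibrium measures of $g$, their lifts coincide by Lemma \ref{lem:zero}. The measures then coincide by \eqref{eq:lift}.

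Let $\nu\notin M_0$ be an ergodic equilibrium measure of $g$ and $g'$, and let $\mu\notin M_0$ be ergodic. Lift both to one scheme. By Lemma \ref{lem:zero}, $\hat\nu$ is a Gibbs measure for $G=\hat g-P(g)\ell$ and for $G'=\hat g'-P(g')\ell$, and both have pressure zero. So the Birkhoff sums of $G-G'$ are uniformly bounded. Hence $\hat\mu(G-G')=0$, that is, $\mu(g-g')=P(g)-P(g')$.
\end{proof}

Define
\[
\cN:=\Big\{g\in\cH:P(g)>\sup_{\mu\in M_0}\mu(g)\Big\}.
\]
This set is open in $\cH$ for the uniform norm. If $g\in\cN$, then no measure in $M_0$ is an equilibrium measure of $g$. By Theorem \ref{thm:unique}, $g$ has a unique equilibrium measure $\mu_g$. It is ergodic and $\lambda(\mu_g)>0$. By uniqueness and upper semicontinuity of entropy, $g\mapsto\mu_g$ is continuous on $\cN$.

\begin{lemma}\label{lem:tail}
Let $g\in\cN$. For every sufficiently small $\eta$ and all sufficiently large $m$, there is $s<P(g)$ such that
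\[
\sum_{w\in W(\eta,m)}e^{-s|w|}\sup_{[w]}e^{S_{|w|}g}<\infty .
\]
\end{lemma}

\begin{proof}
Put $P_\eta:=\sup\{\mu(g):\lambda(\mu)\le3\eta\}$. By compactness, $P_\eta$ decreases to $\sup_{M_0}\mu(g)$ as $\eta\to0$. Take $\eta$ so small that $P_\eta+4\eta<P(g)$.

Let $Z_m$ be the sum of $\sup_{[u]}e^{S_mg}$ over all blocks, and let $Y_m$ be the same sum over slow blocks. By \eqref{eq:temp}, for large $m$ every slow block has $|\Delta_u|\ge e^{-4\eta m}$. So there are at most $e^{4\eta m}$ slow blocks. Also $S_m\psi\le3\eta m+o(m)$ on their cylinders. Taking limits of empirical measures, we obtain
\[
\limsup_{m\to\infty}\frac1m\log Y_m\le4\eta+P_\eta<P(g)=\lim_{m\to\infty}\frac1m\log Z_m .
\]
For large $m$ we can therefore choose $s<P(g)$ with $4Z_mY_me^{-2sm}<1$. A word of $W$ with $2j+1$ blocks has exactly $j$ slow blocks, and there are at most $4^j$ choices for their positions. So the sum in the statement is at most $Z_me^{-sm}\sum_{j\ge0}(4Z_mY_me^{-2sm})^j$.
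\end{proof}

\begin{thm}\label{thm:analytic}
Let $g\in\cN$ and $u\in\cH^k$. The function $t\mapsto P(g+t\cdot u)$ is real-analytic near $0\in\R^k$, and its gradient at $0$ is $\mu_g(u)$. Its second derivative at $0$ in a direction $v$ is positive unless $v\cdot u$ is trivial.
\end{thm}

\begin{proof}
Choose $\eta$ small and $m$ large, so that Lemma \ref{lem:tail} applies and $\mu_g$ satisfies \eqref{eq:half}. Since $|\hat u|\le C\ell$, the function
\[
F(t,s):=\hat P(\hat g+t\cdot\hat u-s\ell)
\]
is finite near $(0,P(g))$. It is real-analytic there by Theorem \ref{thm:cms}(c). Condition \eqref{eq:half} is open, so $\mu_{g+t\cdot u}$ has a lift for all small $t$. Lemma \ref{lem:zero} gives
\begin{equation}\label{eq:implicit}
F(t,P(g+t\cdot u))=0 .
\end{equation}
It also shows that the Gibbs measure at $(0,P(g))$ is the lift $\hat\mu$ of $\mu_g$. Since $\partial_sF(0,P(g))=-\hat\mu(\ell)\ne0$, the implicit function theorem gives analyticity. The gradient is $\hat\mu(\hat u)/\hat\mu(\ell)=\mu_g(u)$.

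Differentiate \eqref{eq:implicit} twice in the direction $v$. The second derivative of the pressure, multiplied by $\hat\mu(\ell)$, equals the asymptotic variance of the mean zero function
\[
G':=v\cdot\hat u-\mu_g(v\cdot u)\ell .
\]
Suppose that this second derivative vanishes, and let $\nu\notin M_0$ be ergodic. We may choose the scheme above so that $\nu$ also has a lift $\hat\nu$. By Theorem \ref{thm:cms}(c), $G'$ is the coboundary of a bounded function. Hence $\hat\nu(G')=0$, that is, $\nu(v\cdot u)=\mu_g(v\cdot u)$. So $v\cdot u$ is trivial.
\end{proof}

\section{Multifractal analysis}\label{sec:multi}

We begin with the conditional variational principle. It is essentially known \cite{JJOP,JT,MY}. We include a proof because we need it without assuming $\delta=\dim_H\Lambda$. In the first three statements, $\phi:\Sigma\to\R^d$ is only required to be continuous.

\begin{lemma}\label{lem:lower}
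Let $t>0$. If $\mu_j\in M$ satisfy $h(\mu_j)>t\lambda(\mu_j)$ and $\mu_j(\phi)\to\alpha$, then $b(\alpha)\ge t$.
\end{lemma}

\begin{proof}
By approximation we may assume that each $\mu_j$ is ergodic. The theorems of Birkhoff and Shannon--McMillan--Breiman, together with \eqref{eq:temp}, give $n_j\in\N$, $r_j\ge1$ and $V_j\subset\cA^{n_j}$ with $\#V_j\ge e^{tr_j}$ such that every $v\in V_j$ satisfies
\[
\inf|T_v'|\ge e^{-r_j},\qquad|S_{n_j}\phi/n_j-\mu_j(\phi)|\le1/j\ \text{ on }[v].
\]
Let $j(k)\to\infty$ so slowly that $n_{j(k)}+r_{j(k)}=o(k)$. Every sequence $v_1v_2\cdots$ with $v_k\in V_{j(k)}$ projects into $\Lambda_\alpha$. Choose the $v_k$ independently and uniformly, and project the resulting measure.

Put $R_k:=\sum_{i\le k}r_{j(i)}$, so that $R_{k+1}/R_k\to1$. The intervals $\Delta_{v_1\cdots v_k}$ have disjoint interiors and length at least $e^{-R_k}$. An interval of length $r\in(e^{-R_{k+1}},e^{-R_k}]$ meets at most three of them. So its measure is at most $3e^{-tR_k}\le3r^{tR_k/R_{k+1}}$. The mass distribution principle finishes the proof.
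\end{proof}

\begin{lemma}\label{lem:upper}
Let $t>0$. Let $X_t$ be the set of $\omega\in\Sigma$ whose empirical measures have a limit point $\mu$ with $h(\mu)<t\lambda(\mu)$. Then $\dim_H\pi(X_t)\le t$.
\end{lemma}

\begin{proof}
Let $\omega$ and $\mu$ be as stated. We have $h(\mu)=\inf_g(P(g)-\mu(g))$ by \cite[Theorem 9.12]{W}. After adding a constant, we find a continuous $g$ with $P(g)<0<\mu(g+t\psi)$. We may take $g$ from a fixed countable dense set. Then $S_n(g+t\psi)(\omega)>0$ for infinitely many $n$.

Fix such a $g$. If $w\in\cA^n$ and $S_n(g+t\psi)>0$ somewhere on $[w]$, then $|\Delta_w|^t\le e^{o(n)}\sup_{[w]}e^{S_ng}$ by \eqref{eq:temp}. Since $P(g)<0$, the sum of $|\Delta_w|^t$ over all such words converges. So the points lying in infinitely many of these intervals form a set of zero $t$-dimensional Hausdorff measure.
\end{proof}

\begin{prop}\label{prop:cvp}
For $\alpha\in L\setminus A_0$ we have
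\[
b(\alpha)=\max\{h(\mu)/\lambda(\mu):\mu\in M,\ \mu(\phi)=\alpha\}.
\]
In particular, $b=\delta$ on $A\setminus A_0$ and $b<\delta$ on $L\setminus A$. On $A_0$ we have $b\ge\delta$. If $A_0=\{\alpha\}$, then $b(\alpha)=\dim_H\Lambda$.
\end{prop}

\begin{proof}
For $\alpha\in L\setminus A_0$, the function $\lambda$ is positive on the compact set $\{\mu:\mu(\phi)=\alpha\}$. So the maximum exists, and the formula follows from Lemmas \ref{lem:lower} and \ref{lem:upper}.

Let $\alpha=\kappa(\phi)$ with $\kappa\in M_0$, and let $0<t<\delta$. Choose $\nu$ with $h(\nu)>t\lambda(\nu)$. Lemma \ref{lem:lower} applied to $(1-1/j)\kappa+\nu/j$ gives $b(\alpha)\ge t$.

Finally, let $A_0=\{\alpha\}$. If the averages along $\omega$ do not tend to $\alpha$, then its empirical measures have a limit point outside $M_0$. So $\omega\in X_t$ for all $t>\delta$. Hence $\dim_H(\Lambda\setminus\Lambda_\alpha)\le\delta\le b(\alpha)$.
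\end{proof}

From now on let $\phi\in\cH^d$ and $\Omega:=\Int L\setminus A_0$. If $\Omega\neq\emptyset$, then $v\cdot\phi$ is non-trivial for every $v\ne0$. For $\alpha\in\Omega$ let $M(\alpha)$ be the set of maximizing measures at $\alpha$. It is non-empty and compact by Proposition \ref{prop:cvp}.

\begin{prop}\label{prop:dual}
For each $\alpha\in\Omega$ there is a unique $q(\alpha)\in\R^d$ such that
\begin{equation}\label{eq:dual}
h(\mu)-b(\alpha)\lambda(\mu)\le q(\alpha)\cdot(\mu(\phi)-\alpha)\quad\text{for all }\mu\in M .
\end{equation}
It vanishes if and only if $\alpha\in A$. The potential $g_\alpha:=-q(\alpha)\cdot\phi-b(\alpha)\psi$ has pressure $-q(\alpha)\cdot\alpha$, and it has exactly one ergodic equilibrium measure $\nu_\alpha\notin M_0$. For a measure $\mu$ with $\mu(\phi)=\alpha$, the following are equivalent:
\begin{itemize}
\item[(i)] $\mu\in M(\alpha)$;
\item[(ii)] $\mu$ is an equilibrium measure of $g_\alpha$;
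\item[(iii)] $\mu$ lies in the convex hull of $\{\nu_\alpha\}\cup M_0$.
\end{itemize}
\end{prop}

\begin{proof}
The function $\beta\mapsto\max\{h(\mu)-b(\alpha)\lambda(\mu):\mu(\phi)=\beta\}$ is finite and concave on $L$, and it vanishes at the interior point $\alpha$. Any supergradient $q$ at $\alpha$ satisfies \eqref{eq:dual}.

For any $q$ satisfying \eqref{eq:dual}, equality holds on $M(\alpha)$. This gives the value of the pressure and the equivalence of (i) and (ii). A measure $\mu\in M(\alpha)$ has $\lambda(\mu)>0$, so a positive proportion of its ergodic components lie outside $M_0$. By Theorem \ref{thm:unique}, almost all of these equal one measure $\nu_\alpha$. This proves (iii). As $h=\lambda=0$ on $M_0$, it also gives $h(\nu_\alpha)=b(\alpha)\lambda(\nu_\alpha)$. So (iii) implies (i).

If $q$ and $q'$ both satisfy \eqref{eq:dual}, then $\nu_\alpha$ is an equilibrium measure of both potentials. By Theorem \ref{thm:unique}, $(q-q')\cdot\phi$ is trivial, so $q=q'$. Finally, \eqref{eq:dual} holds with $q=0$ exactly when $b(\alpha)=\delta$, that is, when $\alpha\in A$.
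\end{proof}

\begin{prop}\label{prop:deriv}
On $\Omega$, the function $b$ is locally Lipschitz and $q$ is continuous. For $\alpha\in\Omega$ and $v\in\R^d$,
\begin{equation}\label{eq:deriv}
\lim_{r\downarrow0}\frac{b(\alpha+rv)-b(\alpha)}{r}=\max_{\mu\in M(\alpha)}\frac{q(\alpha)\cdot v}{\lambda(\mu)} .
\end{equation}
The function $b$ is $C^1$ on the part of $\Omega$ outside the affine hull of $A_0$.
\end{prop}

\begin{proof}
By \eqref{eq:dual}, $q(\alpha)\cdot(\beta-\alpha)\ge-\sup|\psi|$ for all $\beta\in L$. So $|q(\alpha)|\dist(\alpha,\partial L)\le\sup|\psi|$, and $q$ is locally bounded. By compactness, $\lambda(\mu)$ is bounded away from zero when $\mu(\phi)$ lies in a compact subset of $\Omega$. For $\mu\in M(\alpha)$ and $\mu'\in M(\alpha')$, applying \eqref{eq:dual} at $\alpha'$ and at $\alpha$ gives
\begin{equation}\label{eq:sandwich}
\frac{q(\alpha')\cdot(\alpha'-\alpha)}{\lambda(\mu)}\le b(\alpha')-b(\alpha)\le\frac{q(\alpha)\cdot(\alpha'-\alpha)}{\lambda(\mu')} .
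\end{equation}
Hence $b$ is locally Lipschitz.

Let $\alpha'\to\alpha$. Every limit point of $q(\alpha')$ satisfies \eqref{eq:dual} at $\alpha$, so $q$ is continuous. Every limit point of $\mu'$ lies in $M(\alpha)$, by upper semicontinuity of entropy. Now \eqref{eq:deriv} follows from \eqref{eq:sandwich}.

If $\alpha$ is not in the affine hull of $A_0$, choose an affine function $\xi$ which vanishes on $A_0$ and has $\xi(\alpha)=1$. The weight $t$ of $\nu_\alpha$ in any $\mu\in M(\alpha)$ satisfies $t\,\xi(\nu_\alpha(\phi))=1$. So $\lambda$ is constant on $M(\alpha)$. By the previous paragraph this constant depends continuously on $\alpha$. Thus $\nabla b=q/\lambda$ exists and is continuous.
\end{proof}

By \eqref{eq:dual} and $b(\alpha)\le\delta$, we have
\begin{equation}\label{eq:sign}
q(\alpha)\cdot(\beta-\alpha)\ge0\quad\text{for all }\alpha\in\Omega,\ \beta\in A .
\end{equation}

\begin{prop}\label{prop:dich}
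Let $\alpha\in\Omega$. If $q(\alpha)\cdot(\beta-\alpha)>0$ for all $\beta\in A_0$, then $M(\alpha)=\{\nu_\alpha\}$, and $b$ and $q$ are real-analytic near $\alpha$. If $q(\alpha)\cdot(\beta-\alpha)=0$ for some $\beta\in A_0$, then $b$ is constant on $[\alpha,\beta]\setminus A_0$.
\end{prop}

\begin{proof}
The first hypothesis says exactly that $g_\alpha\in\cN$. So $\nu_\alpha$ is its only equilibrium measure, and $M(\alpha)=\{\nu_\alpha\}$. By continuity, $g_{\alpha'}\in\cN$ for $\alpha'$ near $\alpha$. Put $p(t,q):=P(-q\cdot\phi-t\psi)$. By Theorem \ref{thm:analytic}, $p$ is real-analytic near $(b(\alpha),q(\alpha))$, and the continuous function $\alpha'\mapsto(b(\alpha'),q(\alpha'))$ solves
\[
p(t,q)+q\cdot\alpha'=0,\qquad\nabla_qp(t,q)+\alpha'=0 .
\]
The Jacobian of this system in $(t,q)$ is block triangular at the solution. Its diagonal blocks are $-\lambda(\nu_\alpha)\ne0$ and the Hessian of $p$ in $q$, which is positive definite by Theorem \ref{thm:analytic}. The implicit function theorem gives analyticity.

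Under the second hypothesis, let $\alpha'\in[\alpha,\beta]\setminus A_0$. Then $\alpha'\in\Omega$, and \eqref{eq:sandwich} gives $b(\alpha')\le b(\alpha)$. For the opposite inequality, mix a measure of $M(\alpha)$ with a measure $\kappa\in M_0$ satisfying $\kappa(\phi)=\beta$. This does not change $h/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d=1$ and $\alpha\in\Int L\setminus A$. Then $q(\alpha)\neq0$, and $\beta\ne\alpha$ for all $\beta\in A$. So the inequality \eqref{eq:sign} is strict. Proposition \ref{prop:dich} gives (1) and analyticity. By \eqref{eq:deriv}, $b'(\alpha)=q(\alpha)/\lambda(\nu_\alpha)$, and \eqref{eq:sign} gives the stated signs.

At $\alpha\in\Omega\cap A$ we have $q(\alpha)=0$, so $b'(\alpha)=0$ by \eqref{eq:deriv}. The derivative is continuous there, because $q$ is continuous and $\lambda$ is locally bounded below. This proves (2). The rest of (3) is Proposition \ref{prop:cvp}.
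\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vector}]
Parts (1), (2) and (3) follow from Propositions \ref{prop:dual}, \ref{prop:deriv} and \ref{prop:dich}, together with \eqref{eq:sign}.

For the example we use a potential of Hofbauer's type \cite{H}. A \emph{run} is a maximal string of equal symbols. Let $s\in\{3,4\}$. For $k\ge1$ put $p_{i,k}:=k^{-s}/\zeta(s)$ if $i\in\cI$, and $p_{i,k}:=2^{-k}$ otherwise. Put $p_{i,0}:=\#\cA-1$. Define
\[
g(\omega):=\log(p_{i,k}/p_{i,k-1})\quad\text{if the first run of $\omega$ is $i^k$.}
\]
This extends continuously to $\Sigma$, with $g(i^\infty)=0$ for $i\in\cI$ and $g(i^\infty)=-\log2$ otherwise. The function $\tilde g$ depends only on the first $\rho_1+2$ symbols, so $g\in\cR$.

Consider the Markov chain of runs in which the next symbol $i$ is uniform among the other symbols, and its run has length $k$ with probability $p_{i,k}$. The mean run length is finite, so the chain defines an ergodic measure $\nu\in M$ of positive entropy. The sum of $g$ over a run is the logarithm of the probability of the transition to that run. Inducing on the beginnings of runs, Abramov's formula and Gibbs' inequality give $h(\mu)+\mu(g)\le0$ for each ergodic $\mu$ not carried by a fixed point, with equality for $\nu$. Hence $P(g)=0$. The set $M_0$ is the convex hull of the Dirac measures at $i^\infty$, $i\in\cI$. By Theorem \ref{thm:unique}, the equilibrium measures of $g$ form the convex hull of $\{\nu\}\cup M_0$.

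The two values of $s$ give different measures $\nu$. By Theorem \ref{thm:unique} applied to $-\delta\psi$, we can fix $s$ so that $b_0:=h(\nu)/\lambda(\nu)<\delta$. Fix $i_0\in\cI$ and put
\[
\phi_1:=1_{[i_0]}+K\,1_{\{\omega_1\ne\omega_2\}},\qquad\phi_2:=-g-b_0\psi,
\]
where $K$ is so large that $c:=\nu(\phi_1)>1$. Then $\nu(\phi)=(c,0)$. We have $A_0=\{(1,0)\}$ if $\#\cI=1$, and $A_0=[0,1]\times\{0\}$ otherwise.

We have $\mu(\phi_2)\ge h(\mu)-b_0\lambda(\mu)$, and the right side is positive for some $\mu$. So $\Int L\ne\emptyset$. If $(c,0)$ were on the boundary of $L$, then $\nu$ would maximize the integral of $v\cdot\phi$ for some $v\ne0$. It would then be an equilibrium measure of $g+v\cdot\phi$, and $v\cdot\phi$ would be trivial by Theorem \ref{thm:unique}. This is impossible. Hence $(1,c]\times\{0\}\subset\Omega$.

If $\mu(\phi_2)=0$, then $h(\mu)-b_0\lambda(\mu)=h(\mu)+\mu(g)\le0$, with equality exactly on the convex hull of $\{\nu\}\cup M_0$. By Proposition \ref{prop:cvp}, $b(x,0)=b_0$ for $1<x\le c$, and $b(x,0)<b_0$ for $x$ slightly larger than $c$. These points lie outside $A$ because $b_0<\delta$, and $b$ is not analytic at $(c,0)$.

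Let $J:=(1,c)\times\{0\}$. A maximizing measure at $(x,0)\in J$ gives $\nu$ a weight strictly between $0$ and $1$, so it is not ergodic. If $\#\cI\ge2$, this weight takes every value in the non-degenerate interval $[(x-1)/(c-1),x/c]$. Then $\lambda$ is not constant on $M((x,0))$. Since $q\ne0$, the right side of \eqref{eq:deriv} is not linear in $v$. So $b$ is not differentiable at $(x,0)$.
\end{proof}

\section{Hyperbolic dimension}\label{sec:dim}

\begin{proof}[Proof of Theorem \ref{thm:gap}(1)]
Lemma \ref{lem:lower} gives $\delta\le\dim_H\Lambda$. For the converse, let $0<t<t'<\dim_H\Lambda$.

Call two consecutive symbols a \emph{return} unless they are $ii$ with $i\in\cI$. Let $V_k$ be the set of words which contain exactly $k$ returns and end with one. No word of $V_k$ is a prefix of another. The intervals $\Delta_w$, $w\in V_k$, cover $\Lambda$ up to a countable set, and their maximal length tends to zero. Hence $\sum_{w\in V_k}|\Delta_w|^{t'}\to\infty$. We claim that there is $c>0$ with
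\begin{equation}\label{eq:claim}
\inf|T_w'|^t\ge c|\Delta_w|^{t'}\quad\text{for all $k$ and all }w\in V_k .
\end{equation}

Let $i\in\cI$ and $j\ne i$. The intervals $\Delta_{i^nj}$, $n\ge0$, have disjoint interiors. By bounded variation, $\log|(T_i^n)'|$ oscillates on $\Delta_j$ by at most a constant $K$. In particular $\sup_{\Delta_j}|(T_i^n)'|\to0$. Also $x_i\notin\Delta_j$, since $x_i$ is either interior to $\Delta_i$ or an endpoint of $[0,1]$.

Remove the last symbol of $w\in V_k$, and cut the rest into parabolic runs and single non-parabolic symbols. In the composition $T_w$, each piece acts on an interval where its derivative is at most a fixed $\theta<1$ in modulus. So the $r$th piece from the right acts on an interval of length at most $\theta^{r-1}$. If a piece is a run longer than a suitable constant, then on its interval the modulus of its derivative satisfies $\inf^t\ge e^{-Kt}\sup^t\ge\sup^{t'}$. The other pieces and the last symbol come from a finite family of $C^{1+\varepsilon}$ maps. Their total logarithmic distortion is at most $C\sum_{r\ge0}\theta^{\varepsilon r}$, and their derivatives have modulus at most $1$. Multiplying these estimates proves \eqref{eq:claim}.

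Thus some $V_k$ has a finite subset $F$ with $\sum_{w\in F}\inf|T_w'|^t>1$. The concatenations of $n$ words of $F$ are distinct words with length between $n$ and $Cn$. By \eqref{eq:temp} we get $P(-t\psi)>0$, and so $t<\delta$.
\end{proof}

We turn to the example. Its parabolic branch is chosen so that a long stay near a parabolic point is usually followed by a much longer one.

Fix $\varepsilon,\eta\in(0,1)$. Choose $\gamma\in(0,1)$ with $1/(1+\gamma)\ge\varepsilon$. Then choose $s>0$ such that
\[
\kappa:=(1-\gamma)(1+s)>2/\eta .
\]
Let $v$ be a smooth, odd, $1$-periodic function on $\R$ such that
\[
v'\le1,\quad v>0\text{ on }(0,\tfrac12),\quad v(u)=u\text{ near }0,\quad v(u)=s(\tfrac12-u)\text{ near }\tfrac12 .
\]
Let $\Theta_t$ be the flow of $v$, and put $\|u\|:=\dist(u,\Z)$. A large integer $N$ will be chosen last. The constants $C$ and those in $O(\cdot)$ below do not depend on $N$.

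\begin{lemma}\label{lem:flow}
For $t\ge0$ we have $0<\Theta_t'\le e^t$, and $\Theta_t'(u)\le Ce^{-st}\|u\|^{-1-s}$ for $u\notin\Z$.
\end{lemma}

\begin{proof}
The first bound follows from $v'\le1$. For the second, by symmetry and continuity we may assume $u\in(0,\frac12)$. Let $H:(0,\infty)\to(0,\frac12)$ be the diffeomorphism with $H(y)=y$ near $0$ and $\Theta_t(H(y))=H(e^ty)$. For large $y$ we have $H(y)=\frac12-cy^{-s}$ with $c>0$. So $H(y)$ is comparable to $y/(1+y)$, and $H'(y)$ is comparable to $(1+y)^{-1-s}$. For $u=H(y)$ we get
\[
\Theta_t'(u)=\frac{e^tH'(e^ty)}{H'(y)}\le Ce^{-st}\Big(\frac{1+y}{y}\Big)^{1+s}\le Ce^{-st}u^{-1-s}.\qedhere
\]
\end{proof}

For large $z$ define $R(z):=1+\Theta_{1/z}(z)$. Since $v\circ\Theta_t=\Theta_t'\,v$, we have
\begin{equation}\label{eq:Rprime}
R'(z)=\Theta_{1/z}'(z)\big(1-v(z)/z^2\big),
\end{equation}
where the prime on $\Theta$ is the derivative in the space variable. For large integers $n$, the map $R$ sends $[n,n+1]$ diffeomorphically onto $[n+1,n+2]$. For small $x>0$ put
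\[
T(x):=R(x^{-1/\gamma})^{-\gamma},\qquad T(0):=0 .
\]

\begin{lemma}\label{lem:germ}
On some interval $[0,x_*]$ the map $T$ is $C^{1+1/(1+\gamma)}$, with $T'(0)=1$. On $(0,x_*]$ it is smooth and $0<T'<1$.
\end{lemma}

\begin{proof}
With $z=x^{-1/\gamma}$, formula \eqref{eq:Rprime} gives
\[
\log T'(x)=(1+\gamma)\log\frac z{R(z)}+\int_0^{1/z}v'(\Theta_t(z))\,dt+\log\Big(1-\frac{v(z)}{z^2}\Big).
\]
We have $R(z)=z+1+O(1/z)$ and $v'\le1$. So the right side is at most $-\gamma/z+O(z^{-2})$, which is negative for large $z$. The right side and its derivative in $z$ are both $O(1/z)$. Hence
\[
|\log T'(x)|\le Cx^{1/\gamma},\qquad|(\log T')'(x)|\le C/x .
\]
In particular $T$ is $C^1$ up to $0$, with $T'(0)=1$.

Let $0\le x<y$ be small. If $y-x\ge y^{1+1/\gamma}$, then $|\log T'(y)-\log T'(x)|\le Cy^{1/\gamma}$. Otherwise $x\ge y/2$, and this difference is at most $C(y-x)/y$. In both cases it is at most $C(y-x)^{1/(1+\gamma)}$.
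\end{proof}

Put $a:=N^{-\gamma}$, with $N$ so large that $a<\min\{x_*,1/4\}$. We extend $T|_{[0,a]}$ to $[0,1]$ as follows. The map
\[
V(u):=(N+\Theta_{\log N}(u))^{-\gamma}
\]
is a decreasing diffeomorphism near $[0,1]$, with $V(0)=a$ and $V(1)=T(a)$. It satisfies $|V'|\le\gamma a$ on $[0,1]$, and $|V'(1)|=\gamma N(N+1)^{-1-\gamma}\ge\gamma a/4$. Near $a$ put $c_0:=V^{-1}\circ T$. Then $c_0(a)=1$, and $2<|c_0'(a)|<4/(\gamma a)$ for large $N$.

Take a small $\zeta>0$. By cutting off $c_0'$, choose a smooth decreasing diffeomorphism $c:[a,1]\to[0,1]$ which equals $c_0$ near $a$ and satisfies
\[
\tfrac12\le|c'|\le|c_0'|\ \text{ on }[a,a+\zeta],\qquad\tfrac12\le|c'|\le2\ \text{ on }[a+\zeta,1].
\]
If $\zeta$ is small enough, then $|c'|\le C/a$ and $0<(V\circ c)'<1$. On $[a,a+\zeta]$ the last inequality follows from $T'(a)<1$ by continuity. On $[a+\zeta,1]$ it follows from $2\gamma a<1$. Define
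\[
T_0:=\begin{cases}T&\text{on }[0,a],\\V\circ c&\text{on }[a,1],\end{cases}\qquad T_1(x):=1-T_0(1-x),\qquad T_2(x):=a+(1-2a)x .
\]
Then $\Delta_0=[0,a]$, $\Delta_2=[a,1-a]$ and $\Delta_1=[1-a,1]$. These branches define a parabolic map with $\Lambda=[0,1]$ and the required smoothness. They extend to a neighbourhood of $[0,1]$ as in \cite{Ar}, by odd reflection at the parabolic points.

\begin{lemma}\label{lem:block}
Let $B=i^k2^j$ with $i\in\{0,1\}$, $k\ge1$ and $j\ge0$, and put $n:=N+k-1$. Let $y\in(\Delta_0\cup\Delta_1)\setminus\{0,1\}$, with $y\notin\Delta_i$ if $j=0$. Then $\|T_B(y)\|\ge(n+1)^{-\gamma}$ and
\[
T_B'(y)\le C(1-2a)^jn^{-\kappa}\Big(\frac{\|T_B(y)\|}{\|y\|}\Big)^{1+s}.
\]
\end{lemma}

\begin{proof}
By symmetry let $i=0$. The point $x:=T_2^j(y)$ lies in $[a,1]$, and $\dist(x,\{a,1\})\ge\|y\|/2$. This is clear for $j=0$. For $j\ge1$ it follows from $1-x\ge a\ge\|y\|$ and $x-a=(1-2a)T_2^{j-1}(y)$, because $T_2$ contracts towards $1/2$. Since $|c'|\ge1/2$, we get $\|c(x)\|\ge\|y\|/4$.

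Let $z_1:=N+\Theta_{\log N}(c(x))$ and $z_{l+1}:=R(z_l)$. Then $z_l\in[N+l-1,N+l]$ and $T_0^k(x)=z_k^{-\gamma}$. This gives the first assertion. Put
\[
t:=\log N+\sum_{l<k}1/z_l=\log n+O(1).
\]
By \eqref{eq:Rprime}, periodicity and the flow property,
\[
\frac{dz_k}{dx}=c'(x)\,\Theta_t'(c(x))\prod_{l<k}\Big(1-\frac{v(z_l)}{z_l^2}\Big).
\]
The product is bounded, and $|c'|\le CN^\gamma\le Cn^\gamma$. Lemma \ref{lem:flow} yields
\[
(T_0^k)'(x)\le Cn^{-1-\gamma}\,n^\gamma\,n^{-s}\|y\|^{-1-s}=Cn^{-1-s}\|y\|^{-1-s}.
\]
Finally, $n^{-1-s}=n^{-\kappa}n^{-\gamma(1+s)}\le Cn^{-\kappa}\|T_B(y)\|^{1+s}$, and $(T_2^j)'=(1-2a)^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}(2)]
For $B=i^k2^j$ put $r_B:=2^{1+s}C(1-2a)^jn^{-\kappa}$, with $n$ and $C$ as in Lemma \ref{lem:block}. Since $\eta\kappa>2$,
\[
\sum_Br_B^\eta\le\frac Ca\sum_{n\ge N}n^{-2}\le CN^{\gamma-1}.
\]
Fix $N$ so large that $\sum_Br_B^\eta\le1/2$.

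Let $Y$ be the set of sequences which begin with $0$ or $1$ and are not eventually constant. Up to a countable set, $\Sigma$ consists of the sequences $2^j\omega$ with $j\ge0$ and $\omega\in Y$. Since $T_2$ is affine, it is enough to estimate level sets within $Y$. Write $\omega\in Y$ as $B_1B_2\cdots$, where $B_l=i_l^{k_l}2^{j_l}$ consists of a run of $0$'s or $1$'s and the following run of $2$'s, if there is one. Let $E$ be the set of $\omega\in Y$ such that $N+k_{l+1}\le2^l$ for infinitely many $l$.

For such an $l$, Lemma \ref{lem:block} shows that $\pi(B_{l+1}B_{l+2}\cdots)$ lies in the interval $\{y\in\Delta_{i_{l+1}}:\|y\|\ge2^{-l}\}$. On this interval the ratios in Lemma \ref{lem:block} telescope, and we get $T_{B_1\cdots B_l}'\le r_{B_1}\cdots r_{B_l}$. Consider the images of these intervals for all possible $B_1,\dots,B_l$ and $i_{l+1}$. The $\eta$th powers of their lengths sum to at most $2\cdot2^{-l}$. Each point of $\pi(E)$ lies in such an image for infinitely many $l$. Hence
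\begin{equation}\label{eq:E}
\dim_H\pi(E)\le\eta .
\end{equation}

Now let $\omega\in Y\setminus E$, and let $t_r$ be the time at which its $r$th run ends. We have $k_{l+1}>2^l-N$ for all large $l$, and each $B_l$ has at most two runs. So $t_r$ grows at least exponentially, and $\limsup t_{r+1}/t_r>1$. Choose a subsequence along which $t_{r+1}/t_r$ stays above a constant larger than $1$, and along which the $(r+1)$st run has a fixed symbol $i$. If $\phi$ is continuous and $S_n\phi(\omega)/n\to\alpha$, then the averages over these runs also tend to $\alpha$. Therefore $\alpha=\phi(i^\infty)$.

Together with \eqref{eq:E}, this shows that $b(\alpha)\le\eta$ unless $\alpha$ is the value of $\phi$ at one of the fixed points $0$, $1$, $\frac12$. Take $\phi(x)=x$ and $\alpha=\frac13\in A_0=[0,1]$. Proposition \ref{prop:cvp} gives $\delta\le b(\frac13)\le\eta$.

Finally, if $i=2$ above, then the empirical measures of $\omega$ at the times $t_{r+1}$ have a limit point with an atom at $2^\infty$. This measure is not in $M_0$. By Lemma \ref{lem:upper}, such sequences project to a set of dimension at most $\delta\le\eta$. Hence $b(\alpha)\le\eta$ for all $\alpha\notin\{\phi(0),\phi(1)\}$.
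\end{proof}

When $\delta<\dim_H\Lambda$ and $A_0$ has more than one point, we have no general formula for $b$ on $A_0$ beyond the bounds in Theorem \ref{thm:main}(3).

\begin{thebibliography}{99}

\bibitem{Al} J.~F. Alves, \emph{SRB measures for non-hyperbolic systems with multidimensional expansion}, Ann. Sci. \'Ecole Norm. Sup. 33 (2000).

\bibitem{Ar} Y. Arima, \emph{Thermodynamic formalism and multifractal analysis of Birkhoff averages for non-uniformly expanding interval maps with finitely many branches}, arXiv:2510.16789.

\bibitem{Ar2} Y. Arima, \emph{Thermodynamic formalism and multifractal analysis of Birkhoff averages for non-uniformly expanding R\'enyi interval maps with countably many branches}, arXiv:2511.02266.

\bibitem{Ar3} Y. Arima, \emph{Thermodynamic formalism and multifractal analysis of Birkhoff averages for parabolic rational maps}, arXiv:2609.20036.

\bibitem{AL} A. Avila and M. Lyubich, \emph{Lebesgue measure of Feigenbaum Julia sets}, Ann. of Math. 195 (2022).

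\bibitem{BS} L. Barreira and B. Saussol, \emph{Variational principles and mixed multifractal spectra}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{BSS} L. Barreira, B. Saussol and J. Schmeling, \emph{Higher-dimensional multifractal analysis}, J. Math. Pures Appl. 81 (2002).

\bibitem{BT} H. Bruin and M. Todd, \emph{Transience and thermodynamic formalism for infinitely branched interval maps}, J. London Math. Soc. 86 (2012).

\bibitem{BuS} J. Buzzi and O. Sarig, \emph{Uniqueness of equilibrium measures for countable Markov shifts and multidimensional piecewise expanding maps}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem{Cl} V. Climenhaga, \emph{Specification and towers in shift spaces}, Comm. Math. Phys. 364 (2018).

\bibitem{CM} D. Coronel and F. Monardes, \emph{Thermodynamic formalism for intermittent maps with multiple neutral fixed points and phase transitions}, arXiv:2608.12784.

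\bibitem{H} F. Hofbauer, \emph{Examples for the nonuniqueness of the equilibrium state}, Trans. Amer. Math. Soc. 228 (1977).

\bibitem{IJ} G. Iommi and T. Jordan, \emph{Multifractal analysis for quotients of Birkhoff sums for countable Markov maps}, Int. Math. Res. Not. (2015); arXiv:1303.2596.

\bibitem{JT} J. Jaerisch and H. Takahasi, \emph{Mixed multifractal spectra of Birkhoff averages for non-uniformly expanding one-dimensional Markov maps with countably many branches}, Adv. Math. 385 (2021).

\bibitem{JJOP} A. Johansson, T. Jordan, A. \"Oberg and M. Pollicott, \emph{Multifractal analysis of non-uniformly hyperbolic systems}, Israel J. Math. 177 (2010); arXiv:0801.1383.

\bibitem{LR} H. Li and J. Rivera-Letelier, \emph{Equilibrium states of interval maps for hyperbolic potentials}, Nonlinearity 27 (2014).

\bibitem{MY} G.-Z. Ma and X. Yao, \emph{Higher dimensional multifractal analysis of non-uniformly hyperbolic systems}, J. Math. Anal. Appl. 421 (2015).

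\bibitem{MU} R.~D. Mauldin and M. Urba\'nski, \emph{Graph Directed Markov Systems}, Cambridge University Press, 2003.

\bibitem{Sa} O. Sarig, \emph{Existence of Gibbs measures for countable Markov shifts}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem{U} M. Urba\'nski, \emph{Parabolic Cantor sets}, Fund. Math. 151 (1996).

\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.

\end{thebibliography}

\end{document}
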